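\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}

\title{Injective presentations of quotient Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider injective Borel presentations, in which each element of a structure is coded by exactly one real and the operations are Borel. We prove in ZFC that the Boolean algebra $\Pw(\om)/\Fin$ has no such presentation. This answers a question arising from the work of Hjorth, Khoussainov, Montalb\'an and Nies. More generally, a Boolean algebra which has the countable separation property and an injective analytic presentation is complete and satisfies the countable chain condition. The same method shows that reduced powers of non-abelian groups and the Calkin algebra have no injective analytic presentation. The bound ``analytic'' is sharp: the existence of an injective coanalytic presentation of $\Pw(\om)/\Fin$ is independent of ZFC.
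\end{abstract}

\maketitle

\section{Introduction}

A Borel presentation of a structure codes its elements by reals, in such a way that the set of codes, the operations, and the relation of coding the same element are Borel. It is injective if every element has only one code. Borel structures were introduced by H.~Friedman, see \cite{HN,MN}. They include the $\om$-automatic structures, which are presented by automata reading infinite words, and more generally the $\om^n$-automatic structures of \cite{FT}.

A basic problem is to decide when a presentation can be made injective. Kaiser, Rubin and B\'ar\'any showed that every countable $\om$-automatic structure has an injective $\om$-automatic presentation \cite{KRB}. On the other hand, Hjorth, Khoussainov, Montalb\'an and Nies found an $\om$-automatic structure with no injective Borel presentation \cite{HKMN}. It consists of the two Boolean algebras $\Pw(\om)$ and $\Pw(\om)/\Fin$ together with the quotient map. The atoms of the first algebra force any isomorphism with a Borel copy to be Borel, and one concludes because equality modulo finite sets is not smooth. This work left open the following question, see \cite{HKMN,HN} and the survey \cite{MN}:
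\begin{quote}
Does the Boolean algebra $\Pw(\om)/\Fin$ itself have an injective Borel presentation?
\end{quote}

The difficulty is that an isomorphism from $\Pw(\om)/\Fin$ onto a Borel copy need not be definable. For instance, under symmetric difference $\Pw(\om)/\Fin$ is isomorphic to the compact group $2^\om$. Moreover, under the continuum hypothesis CH, every countably saturated atomless Boolean algebra of cardinality $2^{\aleph_0}$ is a copy of $\Pw(\om)/\Fin$. So one has to exclude all of these algebras. The analogous statement for linear orders holds because a Borel linear order has no $\om_1$-chain, see \cite{HMS}. But that theorem applies to non-injective presentations as well, and $\Pw(\om)/\Fin$ has a non-injective one.

We prove here that the answer is negative. Boolean algebras are always presented with their operations. Our results are the following.
\begin{itemize}
\item[(1)] If $I\supseteq\Fin$ is a proper ideal with the Baire property, then $\Pw(\om)/I$ has no injective Borel presentation, and not even an injective analytic one (Theorem \ref{main}).
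\item[(2)] A Boolean algebra with the countable separation property and an injective analytic presentation is complete and ccc (Theorem \ref{ccc}). This covers every quotient of $\Pw(\om)$ and every countably saturated Boolean algebra.
\item[(3)] Reduced powers of non-abelian groups modulo the ideals in (1), and the Calkin algebra, have no injective analytic presentation (Theorems \ref{groups} and \ref{calkin}).
\item[(4)] Under CH the algebra $\Pw(\om)/\Fin$ has an injective coanalytic presentation. It is consistent that it has no injective projective presentation (Theorems \ref{coan} and \ref{silver}).
\end{itemize}

Finkel and Todor\v{c}evi\'c \cite{FT} obtain a hierarchy of quotient algebras $\B_n$ by cutting a countable set into infinitely many blocks and repeating this $n$ times. Saturation makes these algebras isomorphic under CH. Just's axiom AT separates them, because it replaces an arbitrary embedding by a locally continuous lifting. Absoluteness then turns this contrast into a theorem of ZFC.

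We iterate a similar block decomposition along all well-founded trees. At each countable level, uniformization provides measurable liftings into a given Borel copy, so no additional axiom is needed. If the copy is analytic, the construction must also succeed along some ill-founded tree, and there it produces a measurable parity function of infinitely many bits. The last step is the familiar reason why Tsirelson's equation has no strong solution, see \cite{Yor}. For (4) we use the contrast between saturation and local continuity as in \cite{FT}. Silver-type forcing was used to obtain continuous liftings by Farah and Shelah \cite{FS1}, who also proved a consistency result separating projectively definable Boolean algebras from ultraproducts \cite{FS2}.

The paper is organized as follows. Section 2 defines presentations and recalls the results of set theory that we need. Section 3 introduces the quotient algebras. Section 4 contains the main lemma. We prove (1), (2) and (3) in Section 5, and (4) in Section 6. Section 7 lists some remaining questions.

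\section{Borel structures}

\subsection{Presentations}

We assume that the reader knows the basic notions of descriptive set theory and forcing, as found in \cite{Kechris,Jech}. All signatures are finite, and an operation is represented by its graph.

\begin{Deff}[see \cite{HKMN,MN}]
A \emph{Borel presentation} of a structure $\mathcal M$ consists of a Borel set $D\subseteq 2^\om$, a Borel equivalence relation $E$ on $D$, and Borel relations on $D$ compatible with $E$, such that the quotient structure is isomorphic to $\mathcal M$. It is \emph{injective} if $E$ is equality.

An \emph{injective analytic} (respectively, \emph{coanalytic}, \emph{projective}) \emph{presentation} of $\mathcal M$ is an isomorphic copy of $\mathcal M$ whose domain is a subset of $2^\om$, and whose domain and relations are analytic (respectively, coanalytic, projective).
\end{Deff}

No definability is required of the isomorphism. Any uncountable standard Borel space may be used in place of $2^\om$. The signature of Boolean algebras is $(\wedge,\vee,\neg,0,1)$. For analytic presentations it makes no difference to use the signature of lattices or that of Boolean rings, since the missing operations are existentially definable.

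\begin{Lem}\label{ext}
In an injective analytic presentation with domain $D$, every operation $f:D^k\to D$ is the restriction of a Borel map from $(2^\om)^k$ to $2^\om$.
\end{Lem}

\begin{proof}
For each $m$, the two sets $\{\bar x\in D^k\mid f(\bar x)(m)=i\}$, $i=0,1$, are analytic and disjoint. A Borel set separating them defines the $m$-th coordinate of the extension.
\end{proof}

\subsection{Some results of set theory}

A \emph{tree} is a subset of $\om^{<\om}$ closed under initial segments. We write $ts$ for the concatenation of $t$ and $s$, and we identify an integer $n$ with the sequence $\langle n\rangle$. The following theorem collects three classical facts.

\begin{The}[see {\cite[18.1, 21.10, 29.26 and 27.1]{Kechris}}]\label{dst}
Let $\Omega$ and $Y$ be Polish spaces, $\mu$ a Borel probability measure on $\Omega$, and $A\subseteq \Omega\times Y$ an analytic set.
\begin{enumerate}
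\item[(a)] If for almost every $\eps$ there is $y$ with $(\eps,y)\in A$, then there is a Borel map $g:\Omega\to Y$ such that $(\eps,g(\eps))\in A$ for almost every $\eps$.
\item[(b)] The set of $y$ such that $(\eps,y)\in A$ for almost every $\eps$ is analytic.
\item[(c)] The set of well-founded trees is not analytic.
\end{enumerate}
\end{The}

An \emph{ideal} on a countably infinite set is always assumed to contain the finite sets and not to contain the whole set.

\begin{The}[Jalali-Naini, Talagrand; see {\cite[Th\'eor\`eme 21]{Tal}}]\label{tal}
If an ideal $I$ on $\om$ has the Baire property, then there is a partition of $\om$ into nonempty finite sets $F_k$, $k<\om$, such that no union of infinitely many $F_k$ belongs to $I$.
\end{The}

We shall also use Shoenfield's theorem, by which $\Sigma^1_2$ and $\Pi^1_2$ statements with real parameters are absolute for forcing extensions. Finally, the axiom $\mathrm{MA}_{\aleph_1}$ holds in a ccc forcing extension, and it implies that every $\boldsymbol\Sigma^1_2$ set has the Baire property, see \cite{MS,Jech}.

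\section{Some quotient Boolean algebras}

Following \cite{FT}, we let $I_{\om^n}$ be the ideal of subsets of the ordinal $\om^n$ of order type less than $\om^n$, and we put $\B_n=\Pw(\om^n)/I_{\om^n}$ for $n\geq1$. Thus $\B_1=\Pw(\om)/\Fin$. The ideals $I_{\om^n}$ are Borel, and $\B_n$ is $\om^n$-automatic.

\begin{Deff}
A Boolean algebra has the \emph{countable separation property} if, whenever $l_n\wedge m_k=0$ for all $n,k<\om$, there is an element $c$ such that $l_n\leq c$ and $m_k\wedge c=0$ for all $n,k$. It is \emph{ccc} if every family of pairwise disjoint nonzero elements is countable.
\end{Deff}

The next fact is well known.

\begin{Lem}\label{csp}
For every ideal $I$ on $\om$, the algebra $\Pw(\om)/I$ has the countable separation property.
\end{Lem}

\begin{proof}
Suppose that $L_n\cap M_k\in I$ for all $n,k$. Let $C=\bigcup_n\bigl(L_n\setminus\bigcup_{k\leq n}M_k\bigr)$. Each of the sets $L_n\setminus C$ and $M_k\cap C$ is covered by finitely many sets $L_i\cap M_j$, so it belongs to $I$.
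\end{proof}

We now define a decomposition into blocks with infinitely many levels.

\begin{Lem}\label{blocks}
Let $I$ be an ideal on $\om$ with the Baire property. There are sets $A_t\subseteq\om$ for $t\in\om^{<\om}$, and sets $A_\beta\subseteq\om$ for $\beta\in\om^\om$, such that:
\begin{enumerate}
\item[(i)] for each $t$, the sets $A_{tn}$, $n<\om$, are pairwise disjoint subsets of $A_t$;
\item[(ii)] for each $\beta$, we have $A_\beta\notin I$, and $A_\beta\setminus A_{\beta\res k}$ is finite for all $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Assume first that $I=\Fin$. Start with $A_\emptyset=\om$ and split each $A_t$ into infinitely many infinite sets. Let $A_\beta=\{j_0<j_1<\cdots\}$, where $j_k\in A_{\beta\res k}$. For a general $I$, replace each of these sets $A$ by $\bigcup_{k\in A}F_k$, with the $F_k$ given by Theorem \ref{tal}.
\end{proof}

For distinct $\beta$ the sets $A_\beta$ have finite intersections. Hence such an algebra $\Pw(\om)/I$ has cardinality $2^{\aleph_0}$ and is not ccc.

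An atomless Boolean algebra is countably saturated if and only if it has the countable separation property and every countable family with nonzero finite meets has a nonzero lower bound. We shall only use this notion through the following theorem, and in Corollary \ref{sat}.

\begin{The}[Parovi\v{c}enko \cite{Par}; see also {\cite[Section 6]{FT}}]\label{par}
{\rm (ZFC + CH)} All countably saturated atomless Boolean algebras of cardinality $2^{\aleph_0}$ are isomorphic. The algebras $\B_n$, $n\geq1$, are among them.
\end{The}

\section{Gluing along trees}

In the following definition, $x\,E_t\,x'$ should be read as ``$x$ and $x'$ agree on the block $A_t$''. The map $\tau$ plays the role of complementation.

\begin{Deff}
A \emph{gluing system} consists of a nonempty analytic set $X\subseteq2^\om$, a Borel map $\tau:2^\om\to2^\om$ with $\tau(X)\subseteq X$, and analytic equivalence relations $E_t$ on $X$, for $t\in\om^{<\om}$, such that:
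\begin{enumerate}
\item[(G1)] if $x\,E_t\,x'$, then $\tau(x)\,E_t\,\tau(x')$;
\item[(G2)] for every $t$ and every sequence $(x_n)_{n<\om}$ in $X$, there is $x\in X$ such that $x\,E_{tn}\,x_n$ for all $n$.
\end{enumerate}
\end{Deff}

We can now state the main lemma.

\begin{Lem}\label{glue}
For every gluing system there is $\beta\in\om^\om$ with the following property. Let $\pi:2^\om\to2^\om$ be a Borel map such that $\pi(x)=\pi(x')$ whenever $x\,E_{\beta\res k}\,x'$ for some $k\geq1$. Then $\pi(\tau(x))=\pi(x)$ for some $x\in X$.
\end{Lem}

\begin{proof}
Let $\Omega$ be the space of all maps from $\om^{<\om}\setminus\{\emptyset\}$ to $\{0,1\}$, with the coin-tossing measure $\mu$. For $\eps\in\Omega$ and $t\in\om^{<\om}$, define $\eps_t\in\Omega$ by $\eps_t(s)=\eps(ts)$. The map $\eps\mapsto\eps_t$ preserves the measure. It depends only on the values of $\eps$ at proper extensions of $t$.

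A \emph{solution} on a tree $T$ is a family of Borel maps $g_t:\Omega\to2^\om$, $t\in T$, such that for almost every $\eps$ we have $g_t(\eps)\in X$ for all $t\in T$, and
\begin{equation}\label{sol}
g_t(\eps)\ E_{tn}\ \tau^{\eps(n)}\bigl(g_{tn}(\eps_n)\bigr)\qquad\text{whenever } tn\in T.
\end{equation}
Here $\tau^i$ is the $i$-th iterate of $\tau$. Changing the maps $g_t$ on null sets does not affect this property.

\smallskip
\emph{Step 1: every well-founded tree has a solution.} We define $g_t$ by recursion on the rank of $t$ in $T$. Suppose that $g_{tn}$ is defined whenever $tn\in T$, and that it takes values in $X$ almost everywhere. Consider the set of pairs $(\eps,x)\in\Omega\times X$ such that $x\,E_{tn}\,\tau^{\eps(n)}(g_{tn}(\eps_n))$ for all $n$ with $tn\in T$. This set is analytic. By (G2), almost all of its sections are nonempty. Theorem \ref{dst}(a) gives $g_t$.

\smallskip
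\emph{Step 2: some ill-founded tree has a solution.} Enumerate the clopen subsets of $\Omega$ as $U_j$, $j<\om$. For $c\in\om^{\om\times\om}$, define $g^c:\Omega\to2^\om$ by
$$g^c(\eps)(m)=1\iff \eps\in U_{c(m,k)}\text{ for infinitely many }k.$$
The map $(c,\eps)\mapsto g^c(\eps)$ is Borel. Every Borel subset of $\Omega$ can be approximated within $2^{-k}$ by a clopen set. So, by the Borel--Cantelli lemma, every Borel map from $\Omega$ to $2^\om$ agrees almost everywhere with some $g^c$.

The set of triples $(\eps,T,(c_t)_{t\in\om^{<\om}})$ such that the maps $g_t=g^{c_t}$ satisfy at $\eps$ all the requirements of a solution on $T$ is analytic. Apply Theorem \ref{dst}(b) and then project. We find that the set of trees having a solution is analytic. It contains all well-founded trees, so by Theorem \ref{dst}(c) it contains an ill-founded tree.

\smallskip
\emph{Step 3: a branch of this tree is as required.} Fix a solution on an ill-founded tree $T$ and an infinite branch $\beta$ of $T$. Write $t_k=\beta\res k$ and $g=g_\emptyset$. Let $\sim$ be the equivalence relation on $X$ generated by the relations $E_{t_k}$, $k\geq1$. By (G1), the map $\tau$ preserves $\sim$. Applying \eqref{sol} successively at $\eps,\eps_{t_1},\dots,\eps_{t_{k-1}}$, we get, for almost every $\eps$ and all $k\geq1$,
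\begin{equation}\label{chain}
g(\eps)\ \sim\ \tau^{\eps(t_1)+\cdots+\eps(t_k)}\bigl(g_{t_k}(\eps_{t_k})\bigr).
\end{equation}
Let $\theta_k:\Omega\to\Omega$ be the measure-preserving involution which changes the value at $t_k$ and no other value. It does not change $\eps_{t_k}$. Comparing \eqref{chain} at $\eps$ and at $\theta_k\eps$, we obtain
\begin{equation}\label{flip}
g(\theta_k\eps)\ \sim\ \tau(g(\eps))\qquad\text{for almost every $\eps$ with }\eps(t_k)=0.
\end{equation}

Let $\pi$ be as in the statement, so that $\pi$ is constant on each class of $\sim$. Suppose that $\pi(\tau(x))\neq\pi(x)$ for all $x\in X$. Then there are $m<\om$ and $i\in\{0,1\}$ such that the Borel set
$$Z=\{\eps\mid \pi(g(\eps))(m)=i\ \text{ and }\ \pi(\tau(g(\eps)))(m)=1-i\}$$
has positive measure. By \eqref{flip}, almost every $\eps\in Z$ with $\eps(t_k)=0$ satisfies $\pi(g(\theta_k\eps))(m)=1-i$, and therefore $\theta_k\eps\notin Z$. So the set $Z\cap\theta_kZ$ meets $\{\eps\mid\eps(t_k)=0\}$ in a null set. Since $Z\cap\theta_kZ$ is invariant under $\theta_k$, it is null. Hence $\mu(Z\triangle\theta_kZ)=2\mu(Z)$ for every $k\geq1$.

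Now choose a clopen set $U$ with $\mu(Z\triangle U)<\mu(Z)$. It depends on finitely many coordinates, so $\theta_kU=U$ for all large $k$. For such $k$ we have $\mu(Z\triangle\theta_kZ)\leq2\mu(Z\triangle U)<2\mu(Z)$, a contradiction.
\end{proof}

\section{Injective analytic presentations}

In this section, a structure with an injective analytic presentation is identified with that presentation. Its operations are extended to Borel maps by Lemma \ref{ext}. The isomorphism is used only to choose countably many parameters and to transfer algebraic properties.

\subsection{Boolean algebras}

\begin{Pro}\label{notree}
Let $\B$ be a Boolean algebra with the countable separation property and an injective analytic presentation. Let $a_t\in\B$, for $t\in\om^{<\om}$, be such that $a_{tn}\wedge a_{tm}=0$ whenever $n\neq m$. Then there is $\beta\in\om^\om$ such that $\{a_{\beta\res k}\mid k\geq1\}$ has no nonzero lower bound.
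\end{Pro}

\begin{proof}
Let $X$ be the domain of $\B$, let $\tau(x)=\neg x$, and put $x\,E_t\,x'$ if $x\wedge a_t=x'\wedge a_t$. Condition (G1) is clear. Given $t$ and $(x_n)$, every element $x_n\wedge a_{tn}$ is disjoint from every element $\neg x_k\wedge a_{tk}$. An element $x$ separating these two families satisfies $x\wedge a_{tn}=x_n\wedge a_{tn}$ for all $n$. So (G2) holds.

Take $\beta$ from Lemma \ref{glue}, and let $y\leq a_{\beta\res k}$ for all $k\geq1$. The map $\pi(x)=x\wedge y$ is Borel. Since the presentation is injective, it is constant on each class of each $E_{\beta\res k}$, $k\geq1$. Hence $x\wedge y=\neg x\wedge y$ for some $x\in\B$, which means that $y=0$.
\end{proof}

We can now answer the question stated in the introduction.

\begin{The}\label{main}
Let $I$ be an ideal on $\om$ with the Baire property. Then the Boolean algebra $\Pw(\om)/I$ has no injective analytic presentation. In particular, $\Pw(\om)/\Fin$ has no injective Borel presentation.
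\end{The}

\begin{proof}
The algebra has the countable separation property by Lemma \ref{csp}. Let $a_t$ be the class of the set $A_t$ of Lemma \ref{blocks}. For every $\beta$, the class of $A_\beta$ is a nonzero lower bound of the elements $a_{\beta\res k}$. So Proposition \ref{notree} excludes an injective analytic presentation.
\end{proof}

Let $E_0$ be the relation of eventual equality on $2^\om$. It is the equality relation of the usual presentation of $\Pw(\om)/\Fin$. The first part of the next corollary shows that no presentation has a simpler one.

\begin{Cor}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] In every Borel presentation of $\B_n$, the relation $E_0$ is Borel reducible to the equality relation $E$.
\item[(b)] For no $m\geq1$ does $\B_n$ have an injective $\om^m$-automatic presentation, even as a partial order.
\end{enumerate}
\end{Cor}

\begin{proof}
(a) Otherwise, by the Harrington--Kechris--Louveau dichotomy \cite{HKL}, there is a Borel map $f:D\to2^\om$ such that $x\,E\,x'$ if and only if $f(x)=f(x')$. The images under $f$ of the domain and of the relations form an injective analytic presentation of $\B_n$.

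(b) The Boolean operations are first-order definable from the order. In an $\om^m$-automatic presentation, first-order definable relations are regular, and regular $\om^m$-languages are Borel, see \cite[Sections 2 and 3]{FT}.
\end{proof}

We next remove all assumptions on the ideal. We first draw a further consequence of Proposition \ref{notree}.

\begin{Lem}\label{subsup}
Let $\B$ be a Boolean algebra with the countable separation property and an injective analytic presentation. Then every sequence $(e_j)_{j<\om}$ of pairwise disjoint elements of $\B$ has an infinite subsequence which has a supremum.
\end{Lem}

\begin{proof}
Suppose not. Take the sets $A_t$ of Lemma \ref{blocks} for the ideal $\Fin$. By separation, choose $a_t$ such that $e_j\leq a_t$ for $j\in A_t$, and $e_j\wedge a_t=0$ for $j\notin A_t$. These properties are preserved when we replace each $a_{tn}$ by $a_{tn}\setminus\bigvee_{m<n}a_{tm}$. So we may assume that $a_{tn}\wedge a_{tm}=0$ for $n\neq m$.

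Let $\beta\in\om^\om$, and choose $j_0<j_1<\cdots$ with $j_k\in A_{\beta\res k}$. Put
$$d_k=\neg a_{\beta\res k}\setminus\bigvee_{i<k}e_{j_i}.$$
Since $e_{j_i}\leq a_{\beta\res k}$ for $i\geq k$, each $d_k$ is disjoint from each $e_{j_i}$. Let $c$ be an upper bound of the $e_{j_i}$ which is disjoint from all the $d_k$. It is not their supremum, so there is an upper bound $c'$ of the $e_{j_i}$ with $y=c\setminus c'\neq0$. The element $y$ is disjoint from all the $e_{j_i}$ and all the $d_k$. Hence $y\leq a_{\beta\res k}$ for all $k$. As $\beta$ was arbitrary, this contradicts Proposition \ref{notree}.
\end{proof}

\begin{The}\label{ccc}
A Boolean algebra which has the countable separation property and an injective analytic presentation is ccc and complete.
\end{The}

\begin{proof}
Fix codes for the analytic domain $D$ of such an algebra $\B$ and for Borel extensions of its operations. The assertion that these codes define a Boolean algebra with the countable separation property is $\Pi^1_2$ in the codes. So it remains true in every forcing extension, where we again write $\B$ for the algebra defined by the codes. The assertion that a given sequence in $\B$ has a supremum is $\Sigma^1_2$, so it is also absolute.

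\smallskip
\emph{The algebra is $\sigma$-complete.} Otherwise there is a sequence $(e_j)$ of pairwise disjoint elements with no supremum. By absoluteness, we may pass to a forcing extension and assume $\mathrm{MA}_{\aleph_1}$. Let
$$J=\{A\subseteq\om\mid \{e_j\mid j\in A\}\text{ has a supremum in }\B\}.$$
This family contains the finite sets, is closed under finite unions, and does not contain $\om$. It is also closed under subsets. Indeed, let $A'\subseteq A$ and $a=\bigvee_{j\in A}e_j$. Choose $c$ above the $e_j$ with $j\in A'$ and disjoint from the others. Then $a\wedge c=\bigvee_{j\in A'}e_j$.

Thus $J$ is a $\boldsymbol\Sigma^1_2$ ideal, and so it has the Baire property. Let $(F_k)$ be given by Theorem \ref{tal} for $J$. The elements $\bigvee_{j\in F_k}e_j$, $k<\om$, are pairwise disjoint, and no infinite subsequence of them has a supremum. This contradicts Lemma \ref{subsup}.

\smallskip
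\emph{The algebra is ccc.} Suppose that $y_\xi$, $\xi<\om_1$, are pairwise disjoint nonzero elements. We can force CH without adding reals or collapsing $\om_1$, so we may assume that CH holds in the universe $V$. Let $G$ be generic over $V$ for the collapse of $\om_1$ to $\om$ by finite conditions.

The first part of the proof is a theorem of ZFC, so $\B$ is $\sigma$-complete in $V[G]$. For each $S\subseteq\om_1^V$ in $V$, the supremum $b_S$ of $\{y_\xi\mid\xi\in S\}$ therefore exists in $V[G]$. Since the presentation is injective, $b_S$ is a real which is definable in $V[G]$ from parameters in $V$. The collapse is weakly homogeneous, so $b_S\in V$. Moreover $S=\{\xi\mid y_\xi\wedge b_S=y_\xi\}$, and this equality is absolute. Hence $2^{\aleph_1}\leq2^{\aleph_0}$ in $V$, contrary to CH.

Finally, a $\sigma$-complete ccc Boolean algebra is complete.
\end{proof}

\begin{Cor}\label{sat}
\begin{enumerate}
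\item[(a)] If $I$ is any ideal on $\om$ and $\Pw(\om)/I$ has an injective analytic presentation, then $\Pw(\om)/I$ is ccc and complete.
\item[(b)] No infinite countably saturated Boolean algebra has an injective analytic presentation.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (a) follows from Lemma \ref{csp}. For (b), countable saturation implies the countable separation property. It also implies that an infinite sequence of pairwise disjoint nonzero elements has no supremum, because below any upper bound there is a nonzero element disjoint from the whole sequence.
\end{proof}

\begin{Rem}
The algebra $\Pw(\om)$ and the measure algebra are complete and have injective Borel presentations. So the hypotheses of Theorem \ref{ccc} are satisfied by both atomic and atomless infinite algebras.
\end{Rem}

\subsection{Groups and operator algebras}

For a group $G$ and an ideal $I$ on $\om$, the reduced power $G^\om/I$ is the quotient of $G^\om$ by the subgroup of sequences whose support belongs to $I$.

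\begin{The}\label{groups}
Let $I$ be an ideal on $\om$ with the Baire property, and let $G$ be a group.
\begin{enumerate}
\item[(a)] If $G$ is not abelian, then $G^\om/I$ has no injective analytic presentation.
\item[(b)] If $G$ is finite, then $G^\om/I$ has an injective Borel presentation if and only if $G$ is abelian.
\end{enumerate}
\end{The}

\begin{proof}
(a) Suppose that $G^\om/I$ has an injective analytic presentation with domain $X$. Choose two elements of $G$ which do not commute. Let $u\in X$ be the class of the constant sequence given by the first one. For $A\subseteq\om$, let $v_A$ be the class of the sequence equal to the second one on $A$ and to $1$ elsewhere. Take the sets $A_t$ and $A_\beta$ of Lemma \ref{blocks}.

Let $C_t$ be the centralizer of the countable set $\{u^{-i}v_{A_t}u^i\mid i\in\mathbb Z\}$. It is an analytic subgroup normalized by $u$. Put $x\,E_t\,x'$ if $x'x^{-1}\in C_t$, and let $\tau(x)=ux$. Then (G1) holds. For (G2), choose a sequence representing each $x_n$, and let $x$ be the class of a sequence which agrees with it on $A_{tn}$, for every $n$. Then $x_nx^{-1}$ has a representative equal to $1$ on $A_{tn}$, so it belongs to $C_{tn}$.

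Take $\beta$ from Lemma \ref{glue}, and let $\pi(x)=x^{-1}v_{A_\beta}x$. An element which commutes with $v_{A_{\beta\res k}}$ also commutes with $v_{A_\beta}$, because $A_\beta\setminus A_{\beta\res k}$ is finite. So $\pi$ is constant on the classes of each $E_{\beta\res k}$. Hence $\pi(ux)=\pi(x)$ for some $x$, that is, $u$ commutes with $v_{A_\beta}$. This is false, since $A_\beta\notin I$.

(b) By (a), it is enough to show that $G^\om/I$ is isomorphic to $G^\om$ when $G$ is finite and abelian. We may assume that $G$ is cyclic of order $p^k$, with $p$ prime and $k\geq1$. Both groups then have exponent $p^k$ and cardinality $2^{\aleph_0}$. In both, every element of order $p$ is divisible by $p^{k-1}$. An abelian group of finite exponent is a direct sum of cyclic groups, so both are direct sums of $2^{\aleph_0}$ copies of $G$.
\end{proof}

Part (a) applies to the $\om^n$-automatic unitriangular groups considered in \cite{FT}, which are the reduced powers of $UT_k(\mathbb F_2)$, $k\geq3$, modulo $I_{\om^n}$.

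Recall that the Calkin algebra is the quotient of the algebra of bounded operators on $\ell^2(\om)$ by the compact operators. Every projection of the Calkin algebra is the class of a projection \cite{Calkin}.

\begin{The}\label{calkin}
The Calkin algebra, viewed as a ring with involution, has no injective analytic presentation.
\end{The}

\begin{proof}
Suppose that it has one. Take the sets of Lemma \ref{blocks} for the ideal $\Fin$. Let $p_t$ and $p_\beta$ be the classes of the projections onto $\ell^2(A_t)$ and $\ell^2(A_\beta)$. Let $X$ be the set of projections of the Calkin algebra which commute with $p_s$ for all $s\in\om^{<\om}$. This set is analytic and nonempty. Put $\tau(x)=1-x$, and put $x\,E_t\,x'$ if $xp_t=x'p_t$. Then (G1) holds.

To check (G2), let $x_n\in X$. The projection $x_np_{tn}$ belongs to the Calkin algebra of $\ell^2(A_{tn})$, so it lifts to a projection $P_n$ on this space. Let $x$ be the class of the orthogonal sum of the $P_n$. Then $xp_{tn}=x_np_{tn}$ for all $n$. The product $xp_s$ equals $x_np_s$ if $s$ extends $tn$. It equals $x$ if $s$ is an initial segment of $t$, and it equals $0$ in the remaining case. It is self-adjoint in each case, so $x\in X$.

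Take $\beta$ from Lemma \ref{glue}, and let $\pi(x)=xp_\beta$. As $p_\beta\leq p_{\beta\res k}$ for all $k$, the lemma gives $x\in X$ with $(1-2x)p_\beta=0$. Since $(1-2x)^2=1$, we get $p_\beta=0$. But $A_\beta$ is infinite, a contradiction.
\end{proof}

\section{Coanalytic presentations}

\subsection{A saturated algebra}

Step 2 of Lemma \ref{glue} used analyticity to pass from well-founded trees to an ill-founded one. A coanalytic presentation can avoid this passage by using only well-founded codes.

\begin{The}\label{coan}
There is a countably saturated atomless Boolean algebra of cardinality $2^{\aleph_0}$ which has an injective coanalytic presentation, whose operations are moreover restrictions of Borel maps. Hence, under {\rm CH}, all the algebras $\B_n$, $n\geq1$, have such a presentation.
\end{The}

\begin{proof}
The second assertion follows from the first by Theorem \ref{par}.

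\smallskip
\emph{Construction.} Let $\mathsf F$ be the standard Borel space of propositional formulas whose variables are elements of $2^\om$, the constants $0$ and $1$ being allowed. Fix a Borel bijection $x\mapsto(\varphi^x_n)_{n<\om}$ from $2^\om$ onto $\mathsf F^\om$. Write $y\prec x$ if $y$ occurs in some $\varphi^x_n$. Let $\dn F$ be the closure of a set $F$ under $\prec$-predecessors. For finite $F$ this set is countable. By listing $F$ lexicographically and following the formulas, we obtain an enumeration of the formulas over $\dn F$ which depends in a Borel way on $F$.

Let $W$ be the well-founded part of $\prec$. It is coanalytic, and $x\in W$ if and only if all the $\varphi^x_n$ are formulas over $W$. Call $S\subseteq W$ \emph{initial} if $\dn S=S$. For initial $S$, let $K_S$ be the compact set of valuations $v:S\to\{0,1\}$ which satisfy, for all $x\in S$ and $n<\om$, the condition
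\begin{itemize}
\item[$(*)_{x,n}$] if $n$ is the least integer with $v(\varphi^x_n)=1$, then $v(x)=1$ when $n$ is even, and $v(x)=0$ when $n$ is odd.
\end{itemize}
Put $K=K_W$. Every element of $K_S$ extends to an element of $K$, by recursion on $\prec$. If two elements of $K_S$ and $K_{S'}$ agree on $S\cap S'$, then their union belongs to $K_{S\cup S'}$.

Let $\mathcal C$ be the algebra of clopen subsets of $K$. Its elements are the sets $[\varphi]=\{v\in K\mid v(\varphi)=1\}$, where $\varphi$ is a formula over $W$. So $|\mathcal C|\leq2^{\aleph_0}$.

\smallskip
\emph{Saturation.} Suppose that $[\psi_n]\cap[\chi_k]=\emptyset$ for all $n,k$. Take $x\in W$ with $\varphi^x_{2n}=\psi_n$ and $\varphi^x_{2n+1}=\chi_n$ for all $n$. Then $[x]$ contains every $[\psi_n]$ and is disjoint from every $[\chi_k]$.

Suppose next that the sets $[\psi_n]$ have the finite intersection property, and pick $v\in\bigcap_n[\psi_n]$. Take $x\in W$ with $\varphi^x_{2n}=0$ and $\varphi^x_{2n+1}=\neg\psi_n$ for all $n$. Then $[x]\subseteq\bigcap_n[\psi_n]$. The restriction of $v$ to the initial set $\dn\{x\}\setminus\{x\}$ makes all the $\varphi^x_n$ false. So it extends to an element of $K$ with either prescribed value at $x$. Hence $\emptyset\neq[x]\subsetneq\bigcap_n[\psi_n]$.

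Thus $\mathcal C$ is atomless and countably saturated. It has at least $2^{\aleph_0}$ elements, since all subsets of an infinite disjoint family are separated from their complements.

\smallskip
\emph{Least supports.} An initial set $S$ \emph{supports} $b\in\mathcal C$ if the membership of $v\in K$ in $b$ depends only on $v\res S$. By compactness, this holds if and only if $b=[\varphi]$ for some formula $\varphi$ over $S$.

If $S$ and $S'$ support $b$, then so does $S\cap S'$. Indeed, let $v,v'\in K$ agree on $S\cap S'$. Some $w\in K$ extends both $v\res S$ and $v'\res S'$, and then $v\in b\Leftrightarrow w\in b\Leftrightarrow v'\in b$.

By an antichain we mean a finite subset of $W$ whose elements are pairwise incomparable in the transitive closure of $\prec$. For an antichain $F$, let $\|F\|$ be the natural sum of the ordinals $\om^{\mathrm{rk}(x)}$, $x\in F$, where $\mathrm{rk}$ is the rank function of $\prec$. Suppose that $F'\neq F$ is an antichain contained in $\dn F$. Then $F\setminus F'$ is nonempty, and every element of $F'\setminus F$ lies strictly below an element of $F\setminus F'$. Therefore $\|F'\|<\|F\|$.

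Given $b$, choose an antichain $F$ such that $\dn F$ supports $b$ and $\|F\|$ is minimal. If $S$ supports $b$, then $b=[\varphi]$ for some $\varphi$ over $S\cap\dn F$. By minimality, the maximal variables of $\varphi$ form exactly the antichain $F$. So $F\subseteq S$. Thus $\dn F$ is the least support of $b$, and $F=F(b)$ is determined by $b$. We call the first formula $\varphi$ with $[\varphi]=b$, in the enumeration of the formulas over $\dn F(b)$, the \emph{normal form} of $b$.

\smallskip
\emph{Definability.} For $\varphi,\psi\in\mathsf F$, write $\varphi\equiv\psi$ if $\varphi\leftrightarrow\psi$ is a propositional consequence of finitely many conditions $(*)_{x,n}$ with $x\in\dn(\var(\varphi)\cup\var(\psi))$. This relation is Borel. For formulas over $W$, compactness and the extension property show that $\varphi\equiv\psi$ if and only if $[\varphi]=[\psi]$.

Let $\varphi$ be a formula over $W$. Then $F([\varphi])$ is the unique antichain $F\subseteq\dn\var(\varphi)$ with the following two properties:
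\begin{itemize}
\item $\varphi\equiv\psi$ for some formula $\psi$ over $\dn F$;
\item $F\subseteq\dn\var(\psi)$ for every formula $\psi\equiv\varphi$ over $\dn\var(\varphi)$.
\end{itemize}
All quantifiers here range over countable sets with Borel enumerations. So there is a Borel map $N:\mathsf F\to\mathsf F$ which sends each formula $\varphi$ over $W$ to the normal form of $[\varphi]$. (For other formulas the search may fail, and then we put $N(\varphi)=\varphi$.)

The set $D$ of formulas $\varphi$ over $W$ with $N(\varphi)=\varphi$ is coanalytic, and $\varphi\mapsto[\varphi]$ is a bijection from $D$ onto $\mathcal C$. The operations on $D$ are given by $N(\varphi\wedge\psi)$, $N(\varphi\vee\psi)$ and $N(\neg\varphi)$.
\end{proof}

\subsection{A model with no definable injective presentation}

Let $\mathbb P$ be the countable support product of $\om_2$ copies of Silver forcing. Its conditions are the countable partial functions $p$ from $\om_2\times\om$ to $\{0,1\}$ which leave infinitely many positions undefined in each column $\{i\}\times\om$. We write $q\leq p$ if $q\supseteq p$. Under CH, the $\Delta$-system lemma shows that $\mathbb P$ has the $\aleph_2$-chain condition. The following lemma is standard, and we include its proof for completeness.

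\begin{Lem}\label{fusion}
Suppose that $p$ forces $\dot f$ to be a function from $\om$ to $\om$. There are $q\leq p$ and finite sets $F_n\subseteq\om_2\times\om$, disjoint from the domain of $q$, such that $q\cup\sigma$ decides $\dot f(n)$ for every $n$ and every $\sigma:F_n\to\{0,1\}$. In particular, $q$ forces that $\dot f$ is bounded by a function of the ground model.
\end{Lem}

\begin{proof}
Start with $p_0=p$ and $F_0=\emptyset$. Suppose that $F_n$ is disjoint from the domain of $p_n$. Treat the finitely many $\sigma:F_n\to\{0,1\}$ in turn. Each time, extend the current condition outside $F_n$ so that its union with $\sigma$ decides $\dot f(n)$. Call the result $p_{n+1}$. Obtain $F_{n+1}$ by adding to $F_n$ one position outside the domain of $p_{n+1}$. By bookkeeping, we can arrange that every column met by some $p_m$ contains infinitely many of the added positions. Then $q=\bigcup_np_n$ is a condition, and it is as required.
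\end{proof}

\begin{The}\label{silver}
Assume {\rm CH} in $V$, and let $G$ be $\mathbb P$-generic over $V$. In $V[G]$, no partial order on a subset of $2^\om$ which is definable from reals and ordinals is isomorphic to $(\Pw(\om)/\Fin,\leq)$.
\end{The}

\begin{proof}
Suppose that $(D,\leq_D)$ is such an order, defined from a real $r$ and ordinals, and that $\Phi$ is an isomorphism from $\Pw(\om)/\Fin$ onto it. We write $\Phi(a)$ for the image of the class of $a\subseteq\om$, and $\subseteq^*$ for inclusion modulo finite sets.

Let $\Psi$ be the restriction of $\Phi$ to $\Pw(\om)\cap V$. It is coded by a subset of a ground model set of size $\aleph_1$. By the chain condition, $r$ and $\Psi$ have names which involve only the columns in some set $J\in V$ of size $\aleph_1$. Fix $p\in G$ which forces that the order defined from the name for $r$ is isomorphic to $\Pw(\om)/\Fin$ by a map extending the name for $\Psi$. Choose $i\in\om_2\setminus J$, and let $\dot s$ name the subset of $\om$ given by the $i$-th column of the generic function.

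\smallskip
\emph{Claim.} It is forced that, modulo finite sets, $\dot s$ is the only set $s'$ such that $a\subseteq^*s'\subseteq^*b$ for all $a,b\in V$ with $a\subseteq^*\dot s\subseteq^*b$.

Suppose that $q$ forces $\dot s'$ to be such a set, with $\dot s\triangle\dot s'$ infinite. By Lemma \ref{fusion}, after extending $q$ we have a partition of $\om$ into finite intervals, lying in $V$, each of which is forced to meet $\dot s\triangle\dot s'$. Extend $q$ to a condition $q'$ whose $i$-th column is totally defined on infinitely many of these intervals. This can be done while leaving infinitely many positions undefined. Put $a=\{k\mid q'(i,k)=1\}$ and $b=\om\setminus\{k\mid q'(i,k)=0\}$. Then $q'$ forces $a\subseteq\dot s\subseteq b$, and hence $\dot s\triangle\dot s'\subseteq^*b\setminus a$. But $b\setminus a$ misses infinitely many of the intervals. This contradiction proves the claim.

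\smallskip
By the claim, $p$ forces that there is a unique $d\in D$ such that
$$\Psi(a)\leq_D d\leq_D\Psi(b)\qquad\text{for all $a,b\in V$ with }a\subseteq^*\dot s\subseteq^*b.$$
It also forces that every isomorphism extending $\Psi$ sends $\dot s$ to $d$. Let $\dot d$ be a name for this real. Apply Lemma \ref{fusion} to $p$ and $\dot d$, obtaining $q$ and $(F_n)$. Let $A$ be the infinite set of $k$ for which $q(i,k)$ is undefined.

Now let $H$ be a generic filter containing $q$, and let $s=\dot s^H$. Work in $V[H]$, with $D$ and $\Psi$ interpreted by $H$, and fix an isomorphism $\Phi'$ extending $\Psi$. For $u\subseteq A$ in $V$, let $H^u$ be obtained from $H$ by changing the values at the positions $(i,k)$, $k\in u$. This filter is generic, it contains $q$, and $V[H^u]=V[H]$. It agrees with $H$ on the columns in $J$, so it gives the same $r$, $\Psi$ and $(D,\leq_D)$. Since $\dot s^{H^u}=s\triangle u$, we have
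$$\dot d^{H^u}=\Phi'(s\triangle u).$$
Given $n$, let $u$ be the finite set $\{k\in A\mid(i,k)\in F_n\}$. The generic functions of $H^u$ and $H^A$ agree on $F_n$. Therefore
$$\Phi'(s\triangle A)(n)=\Phi'(s\triangle u)(n)=\Phi'(s)(n).$$
This holds for every $n$, so $\Phi'(s\triangle A)=\Phi'(s)$. As $A$ is infinite, $\Phi'$ is not injective on $\Pw(\om)/\Fin$, a contradiction.
\end{proof}

Theorems \ref{coan} and \ref{silver} together give the following result.

\begin{Cor}
If {\rm ZFC} is consistent, then the existence of an injective coanalytic (respectively, projective) presentation of $\Pw(\om)/\Fin$ is independent of {\rm ZFC}.
\end{Cor}

\section{Concluding remarks}

For the Boolean algebra $\Pw(\om)/\Fin$, injective presentations are thus impossible at the Borel and analytic levels, and their existence is independent of ZFC at the coanalytic level. Three related questions are not settled here.

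First, one may present only the partial order of $\Pw(\om)/\Fin$. In a Borel partial order the graph of the meet is a priori only coanalytic, so Theorem \ref{main} does not apply. Theorem \ref{silver} shows that consistently there is no injective Borel presentation in this weaker sense either. We do not know whether there is one under CH.

Secondly, regular languages of infinite trees need not be analytic. So our method does not decide whether the algebras $\B_n$ have injective $\om$-tree-automatic presentations.

Finally, it would be interesting to know whether the conclusion of Theorem \ref{silver} for coanalytic presentations follows from the open coloring axiom or from AT.

\end{document}
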